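\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\F}{\mathbb F}
\newcommand{\Hom}{\mathrm{Hom}}
\newtheorem{theorem}{\bf Theorem}[subsection]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{proposition}[theorem]{\bf Proposition}
\numberwithin{equation}{section}
\title[Purity of rank without the orbit method]
{Purity of rank for unitary representations of simple groups
without the orbit method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Salmasian defined the rank of a unitary representation of a simple
group over a local field of characteristic zero by restricting it to
a tower of Heisenberg groups, and proved that this rank is pure. We
give a short proof of his theorem in its full generality. The original
proof separates the ranks by the dimensions of coadjoint orbits. We
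separate them by an elementary property: on a suitable unipotent
radical, the constituents which come from rank at least $k$ are
exactly those which are unchanged by twisting with characters trivial
on the center. The proof uses neither coadjoint orbits nor Mackey's
subgroup theorem, and it involves no case-by-case analysis.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Howe \cite{Howe} measured the size of a unitary representation of the
metaplectic group by its spectrum on the unipotent radical of the
Siegel parabolic. This spectrum consists of symmetric bilinear forms,
and for an irreducible representation almost all of them have the same
rank. This property is called {\it purity}. Li \cite{Li} and
Scaramuzzi \cite{Sca} carried the theory over to the other classical
groups. Versions for some exceptional groups are due to Weissman
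\cite{Ws} and to Loke and Savin \cite{LS}.

A uniform theory was found by Salmasian \cite{Sa1}. He replaced the
abelian unipotent radical by a tower $N_\Gamma=H^1\cdots H^s$ of
Heisenberg groups, and singled out certain irreducible representations
of $N_\Gamma$, called rankable, each with a rank between $0$ and $s$.
His main result \cite[Theorems 5.3.1 and 5.3.2]{Sa1} says that only
rankable representations occur in a unitary representation of the
ambient group $G$, and that the part of any given rank is
$G$-invariant. It has been applied to the decay of matrix coefficients
\cite{Sa2} and to automorphic representations \cite{BS}. We know of no
other proof in this generality.

Here we give a simpler one. As in \cite{Sa1}, we argue by induction on
$s$, factoring out a Weil representation at each step. The induction
shows that the projection $E_{\geq k}$ onto the part of rank at least
$k\geq 2$ commutes with a simple factor of a Levi subgroup. The real
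task is to show that it also commutes with a certain parabolic
subgroup $Q$ which does not normalize $N_\Gamma$.

Our observation is that $E_{\geq k}$ can be recognized on the unipotent
radical $R$ of $Q$ by twisting. An infinite-dimensional irreducible
representation of a Heisenberg group absorbs every character.
Consequently the $R$-constituents of the part of rank at least $k$
absorb every character of $R$ which is trivial on the center, whereas
one such character moves all the remaining constituents. This
description is unchanged by automorphisms of $R$, and so $E_{\geq k}$
commutes with $Q$.

The plan of the paper is the following. Section \ref{notation} fixes
the notation. Sections \ref{heis} and \ref{tower} contain what we need
about Heisenberg groups and about $N_\Gamma$. The twisting criterion
is established in section \ref{rankable}. The main theorems are stated
and proved in section \ref{mainsec}. In section \ref{compare} we say
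which steps are inherited from \cite{Sa1} and which have been removed.
No result of \cite{Sa1} is assumed.

\subsection{Notation}\label{notation}

Let $\F$ be a local field of characteristic zero, and fix a nontrivial
additive character $\psi$ of $\F$. Let $\mathbf G$ be an absolutely
simple, simply connected, isotropic $\F$-group, and let
$$p:G\longrightarrow\mathbf G_\F$$
be a finite topological central extension of its group of $\F$-points.
We fix a maximal split torus $\mathbf A$, a base $\Sigma_B$ of the
restricted root system, and a compatible positive system of absolute
roots. For $\Phi\subseteq\Sigma_B$, let $P_\Phi$ be the inverse image
in $G$ of the standard parabolic subgroup whose Levi factor has base
$\Phi$. We say that a positive restricted root {\it meets} a set
$T\subseteq\Sigma_B$ if some element of $T$ occurs in it. The
unipotent radical $N_\Phi$ of $P_\Phi$ is thus built from the positive
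roots which meet $\Sigma_B-\Phi$.

A {\it unipotent group} is the group of $\F$-points of a unipotent
algebraic $\F$-group. The extension $p$ splits over unipotent subgroups
(\cite[II.11]{Du}, \cite[Appendix I]{MW}). The splitting is unique,
since these groups are divisible, and so it is compatible with
inclusions and with conjugation. We use it to regard unipotent
subgroups of $\mathbf G_\F$ as subgroups of $G$. In particular
$N_\Phi$ is normal in $P_\Phi$.

Representations are unitary and act on separable Hilbert spaces. (An
arbitrary unitary representation of $G$ is a direct sum of such.) A
character is a one-dimensional representation. The center of a group
$S$ is denoted by $\mathcal Z(S)$. If $g$ normalizes $S$ and $\sigma$
is a representation of $S$, we put $\sigma^g(x)=\sigma(g^{-1}xg)$.

A unipotent group $U$ is of type I (see for instance \cite{BE}). Hence
its unitary dual $\hat U$ is a standard Borel space, and the
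decomposition of a representation $\pi$ of $U$ into multiples of
irreducible ones defines a projection-valued measure $\mathcal P^U_\pi$
on $\hat U$ \cite[\S\S4.6, 8.6]{Dix}. We use the same symbol when $\pi$
is restricted from a larger group. We say that $\pi$ is {\it supported
on} a Borel set $\Omega\subseteq\hat U$ if
$\mathcal P^U_\pi(\Omega)=1$. We need two formal properties:
\begin{align}
\mathcal P^U_\pi(\Omega)
 &=\int^\oplus\mathcal P^U_{\pi_x}(\Omega)\,d\mu(x)
 &&\text{if }\pi=\int^\oplus\pi_x\,d\mu(x),\label{integral}\\
\pi(g)\mathcal P^U_\pi(\Omega)\pi(g)^{-1}
 &=\mathcal P^U_\pi(\Omega^g)
 &&\text{if $g$ normalizes $U$.}\label{conjugate}
\end{align}
(For open $\Omega$, the projection $\mathcal P^U_\pi(\Omega)$ is the
strong limit of $\pi(e_n)$, where $(e_n)$ is an approximate identity
of the corresponding ideal of $C^*(U)$. This gives both formulas for
open sets, and a monotone class argument extends them to Borel sets.)
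By (\ref{integral}), a direct integral of multiples of members of
$\Omega$ is supported on $\Omega$.

\section{Heisenberg group and Weil representation}\label{heis}

\subsection{Stone-von Neumann theorem}

Let $(W,\langle\cdot,\cdot\rangle)$ be a symplectic space over $\F$.
Let $H(W)$ be the unipotent group with Lie algebra $W\oplus\F z$,
where $z$ is central and $[v,w]=\langle v,w\rangle z$ for $v,w\in W$.
Its center is $Z=\exp(\F z)$. When $W\neq 0$ we call $H(W)$ a
Heisenberg group. In that case $Z$ is also the commutator subgroup, so
every character of $H(W)$ is trivial on $Z$.

Let $t\in\F^\times$. By the Stone-von Neumann theorem, $H(W)$ has an
irreducible representation $\omega_t$ in which $\exp(uz)$ acts by
$\psi(tu)$, and every representation with this central character is a
multiple of $\omega_t$. For any Lagrangian subspace $X$ of $W$, one can
realize $\omega_t$ on $L^2(W/X)\cong L^2(\hat X)$, with $x\in X$
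acting as multiplication by the function $\xi\mapsto\xi(x)$ on
$\hat X$. This is the Schr\"odinger model.

\subsection{The Weil representation}\label{weil}

Let $Mp(W)$ be the metaplectic double cover of $Sp(W)$, or $Sp(W)$
itself if $\F=\mathbb C$. By \cite{Weil}, $\omega_t$ has a unique
extension to $Mp(W)\ltimes H(W)$, which we also call $\omega_t$.

Suppose that a unipotent group $U$ acts algebraically on $W$ by
symplectic maps. The map $U\to Sp(W)$ lifts uniquely to $Mp(W)$, and
so $\omega_t$ becomes a representation of $U\ltimes H(W)$. The group
$U$ preserves some Lagrangian $X$. In the model $L^2(W/X)$, an element
of $U\ltimes H(W)$ acts by an affine change of variables followed by
multiplication by $\psi(tq)$, where $q$ is a polynomial. Neither the
change of variables nor $q$ depends on $t$. In particular these
operators are strongly continuous in $t$.

\begin{lemma}\label{coisotropic}
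Let $U$ be as above. Let $Y$ be a $U$-stable subspace of $W$ such that
$Y^\perp\subseteq Y$ and $U$ acts trivially on $W/Y$. Put
$K=\exp(Y\oplus\F z)$ and $R=U\ltimes K$. Then the restriction of
$\omega_t$ to $R$ is a direct integral of representations $\eta$ such
that $\eta_{|K}$ is irreducible and
$$(\eta\otimes\chi)_{|K}\cong\eta_{|K}$$
for every character $\chi$ of $R/\mathcal Z(R)$.
\end{lemma}

\begin{proof}
Put $X=Y^\perp$ and write $Y=X\oplus W_0$. Then $W_0$ is symplectic
(possibly zero), $X$ is a Lagrangian subspace of $W_0^\perp$, and
$K=X\times H(W_0)$. For $u\in U$, $x\in X$ and $w\in W$ we have
$$\langle ux-x,w\rangle=\langle x,u^{-1}w-w\rangle=0.$$
Thus $U$ fixes $X$ pointwise, and $X\times Z\subseteq\mathcal Z(R)$.

Let $(\omega^0_t,\mathcal H_0)$ be the irreducible representation of
$H(W_0)$ with the same central character as $\omega_t$. The splitting
$W=W_0^\perp\oplus W_0$ realizes $\omega_t$ on
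$L^2(\hat X)\otimes\mathcal H_0$. The operators of $X$ generate the
algebra $L^\infty(\hat X)\otimes 1$, and they commute with those of
$R$. Therefore
$${\omega_t}_{|R}=\int^\oplus_{\hat X}\eta_\xi\,d\xi,$$
where for almost every $\xi$ the restriction of $\eta_\xi$ to
$X\times H(W_0)$ is the irreducible representation
$\xi\boxtimes\omega_t^0$. A character trivial on $X\times Z$ changes
neither $\xi$ nor the central character of $\omega^0_t$, so the last
assertion follows from the Stone-von Neumann theorem.
\end{proof}

\section{Construction of H-tower groups}\label{tower}

\subsection{The Heisenberg parabolic}

From now on we make the same assumption as in \cite{Sa1}:
\begin{equation}\label{condition}
\begin{gathered}
\mathbf G\text{ is not of type }\mathbf A_1,\\
\text{and its highest root }\tilde\beta\text{ is defined over }\F.
\end{gathered}
\end{equation}
The coroot of $\tilde\beta$ then defines a grading
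$\mathfrak g_{-2}\oplus\cdots\oplus\mathfrak g_2$ of the Lie algebra
of $\mathbf G_\F$, with the following well-known properties
(\cite[\S2]{GW}, \cite[\S10]{Tor}). The space $\mathfrak g_2$ is the
root line of $\tilde\beta$, and the bracket makes $W=\mathfrak g_1$ a
nonzero symplectic space. The Heisenberg group
$H=\exp(W\oplus\mathfrak g_2)$ is the unipotent radical of a standard
parabolic $P_{\Sigma_B-T}$, the {\it Heisenberg parabolic}. If
$\mathbf L$ is its Levi factor, then $[\mathbf L,\mathbf L]$
centralizes $Z=\exp\mathfrak g_2$ and acts on $H$ through $Sp(W)$.

\subsection{The H-tower subgroup $N_\Gamma$ of $G$}

Put $\mathbf G_1=\mathbf G$. Once $\mathbf G_j$ is defined, let $H^j$,
$T_j$ and $\mathbf L_j$ be the objects attached to it as above. Let
$\mathbf G_{j+1}$ be the absolutely simple $\F$-factor of
$[\mathbf L_j,\mathbf L_j]$ which satisfies (\ref{condition}), if
there is one. It is simply connected and isotropic, and its base of
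restricted roots is a connected component of the complement of $T_j$
in the base of $\mathbf G_j$. The process ends with some
$\mathbf G_s$. We set
$$N^{(k)}=H^1\cdots H^k,\qquad U_k=H^k\cdots H^s
\qquad(1\leq k\leq s).$$

The group $N^{(k)}$ is the unipotent radical of
$P_{\Sigma_B-(T_1\cup\cdots\cup T_k)}$. Indeed, the roots of $H^j$ are
the positive roots of $\mathbf G_j$ which meet $T_j$. A positive root
which meets $T_2\cup\cdots\cup T_k$ but not $T_1$ is a root of
$\mathbf G_2$, because its support is connected. The assertion follows
by induction.

The {\it H-tower subgroup} of $G$ is $N_\Gamma=N^{(s)}$, where
$\Gamma=\Sigma_B-(T_1\cup\cdots\cup T_s)$, and $s$ is its {\it height}.
For $k\geq 2$ we have $N_\Gamma=U_k\ltimes N^{(k-1)}$, and $U_k$ is
the H-tower subgroup attached to $\mathbf G_k$. When $s\geq2$, we
write $M$ for the inverse image of $(\mathbf G_2)_\F$ in $G$.

\begin{lemma}\label{parabolic}
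Let $2\leq k\leq s$ and $\Phi=\Sigma_B-(T_2\cup\cdots\cup T_k)$. Put
$Q=P_\Phi$ and $R=N_\Phi$.
\begin{itemize}
\item[(a)] The groups $Q$ and $M$ generate $G$.
\item[(b)] We have
$R=(H^2\cdots H^k)\ltimes\exp(Y\oplus\mathfrak g_2)$, where $Y$ is a
subspace of $W$ such that $Y^\perp\subseteq Y$ and $H^2\cdots H^k$
acts trivially on $W/Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Every subgroup containing $Q$ is of the form $P_{\Phi'}$ with
$\Phi'\supseteq\Phi$ \cite[\S21]{Bor}. The group $M$ contains the root
subgroup of $-\alpha$ for each $\alpha\in T_2\cup\cdots\cup T_k$. Hence
$M\subseteq P_{\Phi'}$ forces $\Phi'=\Sigma_B$.

(b) The Lie algebra $\mathfrak r$ of $R$ is the sum of the root spaces
of the positive roots which meet $T_2\cup\cdots\cup T_k$. So $R$ lies
in $N^{(k)}$ and contains $H^2,\ldots,H^k$. It also contains $Z$, since
every simple root occurs in $\tilde\beta$. This gives the
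decomposition, with $Y=W\cap\mathfrak r$. As $W$ normalizes
$\mathfrak r$, the Lie algebra of $H^2\cdots H^k$ maps $W$ into $Y$.

Finally, let $\gamma$ be a root of $W$ which is not a root of $Y$. Then
$\tilde\beta-\gamma$ meets $T_2$, so it is a root of $Y$. The
symplectic form pairs the root spaces of $\gamma$ and
$\tilde\beta-\gamma$ perfectly. Hence $\gamma$ does not occur in the
$\mathbf A$-stable subspace $Y^\perp$, and $Y^\perp\subseteq Y$.
\end{proof}

\section{Rankable representations of H-tower groups}\label{rankable}

\subsection{Rankable representations}

We begin with a standard lemma of Clifford and Mackey.

\begin{lemma}\label{clifford}
Let $K$ be a closed normal subgroup of a locally compact group $S$,
and let $\rho$ be a representation of $S$ such that $\rho_{|K}$ is
irreducible.
\begin{itemize}
\item[(a)] A representation of $S$ whose restriction to $K$ is a
multiple of $\rho_{|K}$ is equivalent to $\rho\otimes\nu$ for some
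representation $\nu$ of $S/K$.
\item[(b)] For representations $\nu,\nu'$ of $S/K$ we have
$$\Hom_S(\rho\otimes\nu,\rho\otimes\nu')=1\otimes\Hom_S(\nu,\nu').$$
\item[(c)] If $\chi$ is a character of $S$ and
$(\rho\otimes\chi)_{|K}\cong\rho_{|K}$, then
$\rho\otimes\chi\cong\rho\otimes\chi'$ for some character $\chi'$ of
$S/K$.
\end{itemize}
\end{lemma}

\begin{proof}
By Schur's lemma, every $K$-intertwining operator between multiples of
$\rho_{|K}$ has the form $1\otimes B$. This gives (b). If $\pi$ is a
representation of $S$ with $\pi_{|K}=\rho_{|K}\otimes1$, then
$(\rho(g)^{-1}\otimes1)\pi(g)$ commutes with $\pi(K)$ for every
$g\in S$. It therefore equals $1\otimes\nu(g)$, which gives (a). Part
(c) is the case of multiplicity one in (a).
\end{proof}

For $t\in\F^\times$, section \ref{weil} provides a representation
$\omega_t$ of $U_j=U_{j+1}\ltimes H^j$, where $U_{s+1}=\{1\}$. Let
$\rho_{j,t}$ be its pullback under the quotient map $N_\Gamma\to U_j$.

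\begin{definition}[{\cite[Definition 4.1.1]{Sa1}}]
For $0\leq k\leq s$, the rankable representations of $N_\Gamma$ of
rank $k$ are those equivalent to
$$\rho_{1,t_1}\otimes\cdots\otimes\rho_{k,t_k}$$
for some $t_1,\ldots,t_k\in\F^\times$, the empty product being the
trivial character. The set of their classes is denoted by
$\hat N_\Gamma(k)$.
\end{definition}

Such a product is irreducible, by Lemma \ref{clifford}(b) and induction
on $s$. Its class determines $k$ and $t_1,\ldots,t_k$. Indeed, the
action of $Z$ shows whether $k=0$ and otherwise gives $t_1$, after
which Lemma \ref{clifford}(b) lets us cancel the first factor. By the
continuity in $t$ noted in section \ref{weil}, $\hat N_\Gamma(k)$ is
thus the image of an injective Borel map
$(\F^\times)^k\to\hat N_\Gamma$. By the Lusin-Souslin theorem, the sets
$\hat N_\Gamma(k)$ are pairwise disjoint Borel subsets of
$\hat N_\Gamma$.

\subsection{Twisting by characters}\label{twisting}

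Fix $k$ with $2\leq k\leq s$, and let $R$ be as in Lemma
\ref{parabolic}. For a character $\chi$ of $R$, put
$$\Omega_\chi=\{\sigma\in\hat R\ |\ \sigma\otimes\chi\cong\sigma\}.$$
This is a Borel set, being the fixed point set of a Borel automorphism
of $\hat R$.

Choose a nontrivial character of $H^k$, and let $\theta$ be its
pullback under the quotient map $R\to H^k$. This map sends
$\mathcal Z(R)$ into $\mathcal Z(H^k)=[H^k,H^k]$, so $\theta$ is
trivial on $\mathcal Z(R)$. The next proposition is the key step of the
paper.

\begin{proposition}\label{criterion}
Let $\tau$ be a rankable representation of $N_\Gamma$ of rank $j$.
\begin{itemize}
\item[(a)] If $j\geq k$, then $\tau_{|R}$ is supported on
$\Omega_\chi$ for every character $\chi$ of $R/\mathcal Z(R)$.
\item[(b)] If $j<k$, then $\tau_{|R}$ is supported on
$\hat R-\Omega_\theta$.
\end{itemize}
\end{proposition}

\begin{proof}
The case $j=0$ is clear. Let $j\geq1$, write
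$\tau=\rho_1\otimes\cdots\otimes\rho_j$ with $\rho_i=\rho_{i,t_i}$,
and put $m=\min(j,k)$. The groups $R_i=R\cap N^{(i)}$ are normal in
$R$, and
$$R_1=\exp(Y\oplus\mathfrak g_2),\qquad
R_i/R_{i-1}\cong H^i\quad(2\leq i\leq k),\qquad R_k=R.$$
For $2\leq i\leq m$, the factor $\rho_i$ gives a representation of
$R/R_{i-1}$ which is irreducible on $R_i/R_{i-1}$. The factors $\rho_i$
with $i>k$ are trivial on $R$. By Lemma \ref{parabolic}(b), we may
apply Lemma \ref{coisotropic} to $\rho_1$. It shows that $\tau_{|R}$ is
a direct integral of multiples of representations
$$\sigma=\eta\otimes\rho_2\otimes\cdots\otimes\rho_m,$$
with $\eta$ as in that lemma. By repeated use of Lemma
\ref{clifford}(b), each $\sigma$ is irreducible already on $R_m$.

(a) Here $m=k$. We pass $\chi$ through the factors of $\sigma$ one at a
time. By Lemmas \ref{coisotropic} and \ref{clifford}(c), we have
$\eta\otimes\chi\cong\eta\otimes\chi_1$ for a character $\chi_1$ of
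$R/R_1$. Suppose that $2\leq i\leq k$ and that $\chi_{i-1}$ is a
character of $R/R_{i-1}$. It is trivial on the center of $H^i$, so
$\rho_i\otimes\chi_{i-1}$ and $\rho_i$ are equivalent on $H^i$ by the
Stone-von Neumann theorem. By Lemma \ref{clifford}(c),
$$\rho_i\otimes\chi_{i-1}\cong\rho_i\otimes\chi_i$$
for a character $\chi_i$ of $R/R_i$. We arrive at
$\sigma\otimes\chi\cong\sigma\otimes\chi_k$, and $\chi_k=1$ because
$R_k=R$.

(b) Here $m<k$, so $\theta$ is a nontrivial character of $R/R_m$. Since
$\sigma$ is irreducible on $R_m$, Lemma \ref{clifford}(b) gives
$$\Hom_R(\sigma,\sigma\otimes\theta)\cong\Hom_R(1,\theta)=\{0\}.$$
Hence $\sigma\notin\Omega_\theta$.
\end{proof}

\section{Main theorems}\label{mainsec}

\subsection{Fixed vectors and central extensions}

The group $\mathbf G_\F$ is generated by its unipotent elements
\cite[\S7.2]{PR}. The Howe-Moore theorem \cite[Theorem 5.1]{HM}
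therefore says that the matrix coefficients of a representation of
$\mathbf G_\F$ without nonzero fixed vectors vanish at infinity. In
particular, in any representation of $\mathbf G_\F$, a vector fixed by
the closed noncompact subgroup $Z$ is fixed by $\mathbf G_\F$. A
standard device transfers this to $G$.

\begin{lemma}\label{fixed}
In a representation $\pi$ of $G$, the $Z$-fixed vectors form a
$G$-invariant subspace on which $N_\Gamma$ acts trivially.
\end{lemma}

\begin{proof}
After decomposing $\pi$ under the finite central subgroup $\ker p$, we
may assume that $\ker p$ acts by scalars. Then $\pi\otimes\bar\pi$ is
a representation of $\mathbf G_\F$. Let $v\neq0$ be fixed by $Z$. Then
$v\otimes\bar v$ is fixed by $Z$, and hence by $\mathbf G_\F$. This
means that $G$ acts on $v$ by a character $\lambda$. If $n=|\ker p|$,
then $\lambda^n$ is a character of $\mathbf G_\F$ trivial on $Z$, so
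$\lambda^n=1$. Since $N_\Gamma$ is divisible, $\lambda$ is trivial on
$N_\Gamma$.
\end{proof}

\subsection{Statement of the main theorems}

Let $G$ be as in section \ref{notation} and assume (\ref{condition}).
For a unitary representation $\pi$ of $G$ on $\mathcal H_\pi$, put
$$E_k(\pi)=\mathcal P_\pi^{N_\Gamma}(\hat N_\Gamma(k)),\qquad
\mathcal H_\pi^k=E_k(\pi)\mathcal H_\pi\qquad(0\leq k\leq s).$$
The following statements are Theorem 5.3.1, Theorem 5.3.2 and
Corollary 5.3.4 of \cite{Sa1}.

\begin{theorem}\label{support}
For every unitary representation $\pi$ of $G$, the restriction
$\pi_{|N_\Gamma}$ is supported on the set of rankable representations.
\end{theorem}

\begin{theorem}\label{main}
For every unitary representation $\pi$ of $G$ we have
$$\mathcal H_\pi=\mathcal H_\pi^0\oplus\cdots\oplus\mathcal H_\pi^s,$$
and each summand is $G$-invariant.
\end{theorem}

\begin{corollary}
If $\pi$ is irreducible, then $\pi_{|N_\Gamma}$ is supported on
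$\hat N_\Gamma(k)$ for exactly one $k$.
\end{corollary}

The corollary is immediate from Theorem \ref{main}. Both theorems are
proved by induction on $s$, for all $\mathbf G$ and all finite central
extensions $G$ at once. By Lemma \ref{fixed}, $\mathcal H^0_\pi$ is the
space of $Z$-fixed vectors and is $G$-invariant. In both proofs we may
and do assume that it is zero.

\subsection{Proof of Theorem \ref{support}}\label{proofsupport}

If $s=1$, then $N_\Gamma=H$. The theorem follows on decomposing
$\pi_{|H}$ over the characters of $Z$ and applying the Stone-von
Neumann theorem.

Let $s\geq2$. Both $M$ and $Mp(W)$ map to $Sp(W)$, and we form the
fiber product
$$\tilde M=M\times_{Sp(W)}Mp(W).$$
It is a finite topological central extension of $(\mathbf G_2)_\F$,
and its H-tower subgroup $U_2$ has height $s-1$. So the induction
hypothesis applies to $\tilde M$. Through the two projections of
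$\tilde M$, both $\pi$ and $\omega_t$ are representations of
$\tilde M\ltimes H$. By uniqueness of the lifts of $U_2$, their
restrictions to $U_2\ltimes H=N_\Gamma$ are $\pi_{|N_\Gamma}$ and
$\rho_{1,t}$.

The group $Z$ is central in $\tilde M\ltimes H$ and has no nonzero
fixed vector. Decomposing over its characters, we obtain
$$\pi_{|\tilde M\ltimes H}=\int^\oplus_{\F^\times}\pi_t\,d\mu(t),$$
where $\exp(uz)$ acts in $\pi_t$ by $\psi(tu)$. By the Stone-von
Neumann theorem and Lemma \ref{clifford}(a), we can write
$\pi_t=\omega_t\otimes\nu_t$ for a representation $\nu_t$ of
$\tilde M$.

By induction, $E_0(\nu_t)+\cdots+E_{s-1}(\nu_t)=1$. Tensoring with
$\rho_{1,t}$ takes $\hat U_2(k-1)$ into $\hat N_\Gamma(k)$. Hence the
representation of $N_\Gamma$ on the range of $1\otimes E_{k-1}(\nu_t)$
is supported on $\hat N_\Gamma(k)$. As these sets are disjoint,
(\ref{integral}) gives
\begin{equation}\label{shift}
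E_k(\pi_t)=1\otimes E_{k-1}(\nu_t),\qquad
E_k(\pi)=\int^\oplus_{\F^\times}E_k(\pi_t)\,d\mu(t)
\end{equation}
for $1\leq k\leq s$. (The first equality concerns one $t$ at a time,
so no measurable choice of $\nu_t$ is needed.) It follows that
$E_1(\pi)+\cdots+E_s(\pi)=1$. \qed

\subsection{Proof of Theorem \ref{main}}

The direct sum decomposition is Theorem \ref{support}. Put
$$E_{\geq k}=E_k(\pi)+\cdots+E_s(\pi).$$
We have $E_{\geq1}=1$, which settles the case $s=1$. It remains to show
that $E_{\geq k}$ commutes with $\pi(G)$ when $2\leq k\leq s$. Let $Q$
and $R$ be as in Lemma \ref{parabolic}. By part (a) of that lemma, it
is enough to treat $M$ and $Q$.

By induction, each $E_j(\nu_t)$ commutes with $\nu_t(\tilde M)$. By
(\ref{shift}), $E_{\geq k}$ commutes with $\pi(M)$.

We turn to $Q$. As a representation of $N_\Gamma$, the space
$\mathcal H_\pi^j$ is a direct integral of multiples of rankable
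representations of rank $j$. Proposition \ref{criterion} and
(\ref{integral}) therefore give
\begin{equation}\label{key}
\mathcal P^R_\pi(\Omega_\theta)=E_{\geq k}
\qquad\text{and}\qquad
\mathcal P^R_\pi(\Omega_\chi)\geq E_{\geq k}
\end{equation}
for every character $\chi$ of $R/\mathcal Z(R)$. Let $g\in Q$. Then
$\theta^g$ is again a character of $R/\mathcal Z(R)$, and
$(\Omega_\theta)^g=\Omega_{\theta^g}$. By (\ref{conjugate}) and
(\ref{key}),
$$\pi(g)E_{\geq k}\pi(g)^{-1}
=\mathcal P^R_\pi(\Omega_{\theta^g})\geq E_{\geq k}.$$
The same inequality for $g^{-1}$ shows that equality holds. Thus
$E_{\geq k}$ commutes with $\pi(Q)$. \qed

\medskip
\noindent{\bf Remark.} We have not excluded residual characteristic
two. It is excluded in \cite{Sa1}, but Bardestani and Salmasian
\cite[\S3]{BS} have already pointed out that this is unnecessary.

\section{Relation with the old proof}\label{compare}

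\subsection{What is inherited}

The group $N_\Gamma$, the rankable representations and the statements
of the theorems are Salmasian's. The use of the Howe-Moore theorem and
of the factorization $\omega_t\otimes\nu_t$ in an induction follows
\cite{Sa1} and goes back to \cite{Howe}. We also take from \cite{Sa1}
the idea of restricting to a smaller unipotent group with a different
normalizer. The decomposition in Lemma \ref{coisotropic} is
essentially that of \cite[Lemma 5.5.3]{Sa1}. That the representations
$\omega_t$ of a Heisenberg group absorb characters is classical. As far
as we know, the use of this fact to detect rank, in Proposition
\ref{criterion} and (\ref{key}), is new.

\subsection{What is removed}

Three parts of the original argument are no longer needed.

\medskip
\noindent 1. {\it Coadjoint orbits.} In \cite[\S\S4.2, 5.5]{Sa1} one
computes the dimension of the orbit of a rankable representation,
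follows it through restriction to a subgroup, and shows that
automorphisms preserve it. This requires Kirillov's correspondence and
its restriction theory over all local fields of characteristic zero.
Proposition \ref{criterion} takes the place of these steps, and it
rests on Schur's lemma and the Stone-von Neumann theorem. From the
representation theory of general unipotent groups we use only the
type I property, which is already needed to state the theorems.

\medskip
\noindent 2. {\it The choice of a cover of $G$.} In \cite[\S5.1]{Sa1}
the Weil representation is made to live on a subgroup of a cover of the
whole group $G$. The cover is found with Torasso's tables of admissible
minimal orbits \cite{Tor}, and the groups without such orbits are
handled separately. In section \ref{proofsupport} only $M$ is covered,
and a fiber product suffices.

\medskip
\noindent 3. {\it Mackey analysis of the Heisenberg parabolic.} In
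\cite[\S5.2, Lemmas 5.5.4 and 5.5.5]{Sa1} the decomposition by rank is
shown to be invariant under the whole Heisenberg parabolic. This uses
induced representations, Mackey's subgroup theorem and a second
argument with orbit dimensions. We need only invariance under $M$,
which (\ref{shift}) supplies directly, because the twisting criterion
applies to all of $Q$ at once.

\medskip
\noindent{\bf Example.} Let $\mathbf G=\mathbf{Sp}_{2n}$ with $n\geq3$,
and let $k=2$. Then $Q$ is the stabilizer of an isotropic plane, and
the characters of $\mathcal Z(R)$ are the symmetric bilinear forms $b$
on $\F^2$. If $b$ is nondegenerate, then $R$ has a single irreducible
representation with central character $b$, and it absorbs every
character of $R/\mathcal Z(R)$. If $b$ is degenerate, then
$\exp(\ker b\otimes\F^{2n-4})$ acts by scalars in every irreducible
representation with central character $b$, and a suitable twist changes
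these scalars. In this case the twisting criterion is Howe's condition
that $b$ have rank two.

\end{document}
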